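\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\G{\Gamma}
\def\FP{{\rm FP}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Splitting subgroups of products of limit groups]
{A short proof of the splitting theorem for subgroups of products of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridson, Howie, Miller and Short proved that a subgroup of type $\FP_n(\Q)$ in a
direct product of $n$ limit groups is virtually a direct product of at most $n$
limit groups. We prove this by a dimension count in Hilbert space, using nothing
about limit groups beyond their definition.
\end{abstract}

\maketitle

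\section{Introduction}

Examples of Stallings \cite{stall} and Bieri \cite{bieri} show that a direct
product of $n$ free groups can contain subgroups that are of type $\FP_{n-1}$
but not of type $\FP_n$. Subgroups of type $\FP_n$, on the other hand, are
virtually products of free groups. For finitely presented subgroups of a product
of two factors this goes back to Baumslag and Roseblade \cite{BR}. The general
case, with surface groups also allowed as factors, is in \cite{bhms1}.

A \emph{limit group} is a finitely generated group in which every finite subset
is mapped injectively by some homomorphism to a free group. Sela asked whether
the splitting theorem holds for these groups. Bridson and Howie settled important
cases \cite{bh2,bh3}, and the full answer was given by Bridson, Howie, Miller and
Short \cite[Theorem A]{bhms}.

\begin{thmA}\label{main}
Every subgroup of type $\FP_n(\Q)$ in a direct product of $n$ limit groups has a
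subgroup of finite index that is a direct product of at most $n$ limit groups.
\end{thmA}

The proof in \cite{bhms} starts from the structure theory of limit groups and
from subgroup separability. It continues with an analysis of double cosets by
means of acylindrical actions on trees, a reduction to virtually nilpotent
quotients, and several spectral sequence arguments. The proof given here needs
none of these. We deduce Theorem \ref{main} from the following bound.

\begin{thmA}\label{bound}
Let $G=\G_1\times\dots\times\G_k$ be a product of $k\ge1$ non-abelian limit
groups, let $\Lambda$ be any group, and let $p:G\times\Lambda\to G$ be the
projection. Suppose that $S\le G\times\Lambda$ contains a non-trivial normal
subgroup of each $\G_i$. If the trivial $\C S$-module $\C$ has a projective
resolution $P_*$ in which $P_k$ is generated by $r$ elements, then
$$|G:p(S)|\le r.$$
\end{thmA}

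Theorem \ref{bound} is also a quantitative form of Kochloukova's theorem
\cite{koch}, which builds on \cite{bhms}: a subdirect product of non-abelian limit
groups that meets every factor non-trivially and is of type $\FP_k(\Q)$ projects
with finite index to the product of any $k$ factors.

Sections \ref{s:prelim} to \ref{s:final} contain the whole proof of Theorems
\ref{main} and \ref{bound}. Apart from elementary algebra and operator theory,
they rely only on Kesten's estimate for the random walk on a free group.

In \cite{bhms} the splitting theorem is accompanied by a refinement that locates
the failure of $\FP_n(\Q)$ in ordinary homology \cite[Theorem C]{bhms}. Recall
that a \emph{subdirect product} is a subgroup that projects onto each factor.

\begin{thmA}\label{homology}
Let $S$ be a subdirect product of non-abelian limit groups $\G_1,\dots,\G_n$
that meets each factor non-trivially and has infinite index. Then $H_k(S_0;\Q)$
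is infinite dimensional for some $k\le n$ and some subgroup $S_0\le S$ of finite
index.
\end{thmA}

We do not need this in order to prove Theorem \ref{main}, but it too follows from
a dimension count, which is given in Section \ref{s:last}. That section is the
only place where a structure theorem for limit groups is used.

The idea of bounding an index by von Neumann dimension comes from the theory of
$\ell^2$-Betti numbers. Extending theorems of Gaboriau \cite{gab}, Sauer and Thom
\cite{ST}, and Peterson and Thom \cite{PT}, S\'anchez-Peralta
\cite[Theorem 1.2]{SP} proved that $b_k^{(2)}(G)=0$ if $G$ has a subgroup $S$ of
infinite index, with $b_k^{(2)}(S)<\infty$, that contains a normal subgroup of $G$
whose $\ell^2$-Betti numbers vanish below degree $k$. This is the earlier result
closest to our argument. Non-abelian limit groups have $b_1^{(2)}>0$
\cite{pichot,BK}, so when $\Lambda$ is trivial the finiteness of the index in
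Theorem \ref{bound} could be extracted from that result and the K\"unneth formula,
although we have not seen this pointed out. Such a route would pass through the
homological algebra of measured groupoids on which \cite{SP} rests. We use none
of these theorems, and replace that machinery by the direct computation in
Section \ref{s:final}. The approximation argument in Section \ref{s:one} is
Pichot's semicontinuity argument \cite{pichot}, adapted to our purpose, and the
control of a cocycle by its restriction to a normal subgroup is in the spirit of
\cite[Section 5]{PT}.

\section{Limit groups and dimension}\label{s:prelim}

\subsection{Limit groups}
It is immediate from the definition that limit groups are torsion-free, that their
finitely generated subgroups are limit groups, and that the abelian limit groups
are the free abelian groups of finite rank. A homomorphism to a free group may
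always be taken to be onto. If the source is non-abelian, we can make the image
non-abelian by requiring that a non-trivial commutator survive.

\subsection{Von Neumann dimension}
The material in this subsection is standard; see \cite[Chapter 1]{luck}. Let $G$
be a countable group. A \emph{Hilbert $G$-module} is a closed $G$-invariant
subspace $V\subset\ell^2X$, where $X$ is a countable free $G$-set. We regard $X$
as an orthonormal basis of $\ell^2X$, write $\pi_V$ for the orthogonal projection
to $V$, and put
$$\dim_GV=\sum_{x\in G\backslash X}\|\pi_Vx\|^2\ \in[0,\infty],$$
the sum being over orbit representatives. Three properties can be read off from
this formula.
\begin{enumerate}
\item[(D1)] $\dim_GV+\dim_GV^\perp=|G\backslash X|$.
\item[(D2)] If $V\ne0$, then $\dim_TV=|G:T|\dim_GV$ for every $T\le G$, of finite
or infinite index.
\item[(D3)] For Hilbert tensor products,
$\dim_{G\times G'}(V\otimes V')=\dim_GV\cdot\dim_{G'}V'$.
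\end{enumerate}
We write $e_1,e_2,\dots$ for the standard basis of a free module over a group
ring.

\begin{lemma}\label{gen}
If $V$ is the closed span of the $G$-orbits of $\xi_1,\dots,\xi_r\in\ell^2X$, then
$\dim_GV\le r$.
\end{lemma}

\begin{proof}
Since $\|\pi_Vx\|^2=\sup_{a_j\in\C G}\big(1-\|x-\sum_ja_j\xi_j\|^2\big)$, the
dimension is a lower semicontinuous function of $(\xi_1,\dots,\xi_r)$. We may
therefore assume that the $\xi_j$ have finite support. Then $e_j\mapsto\xi_j$
defines a bounded equivariant operator $(\ell^2G)^r\to\ell^2X$. Its polar
decomposition provides an equivariant partial isometry $J$ with $JJ^*=\pi_V$, and
$$\dim_GV=\sum_{x\in G\backslash X}\|J^*x\|^2
=\sum_{x\in G\backslash X}\sum_{g,j}|\<x,gJe_j\>|^2
=\sum_j\|Je_j\|^2\le r.\qedhere$$
\end{proof}

\subsection{Invertible elements of augmentation ideals}
We write $IG$ for the augmentation ideal of $\C G$. Kesten \cite{kesten} proved
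that if $F$ is free on $a,b$, then $\frac14(a+a^{-1}+b+b^{-1})$ has norm $\sqrt3/2$
on $\ell^2F$.

\begin{lemma}\label{theta}
If $L$ is a non-trivial normal subgroup of a non-abelian limit group $\G$, then
there exists $\theta\in IL$ that acts bijectively on every Hilbert $L$-module.
\end{lemma}

\begin{proof}
Map $\G$ onto a non-abelian free group so that $L$ has non-trivial image. This
image is normal, so it contains two elements that do not commute. Lifts $a,b\in L$
of these elements freely generate a free group. Put
$\theta=1-\frac14(a+a^{-1}+b+b^{-1})$. On any Hilbert $L$-module
$\|1-\theta\|\le\sqrt3/2$, so $\sum_{j\ge0}(1-\theta)^j$ is an inverse for $\theta$.
\end{proof}

\section{Reduction of the main theorem}

The first steps below are those of \cite[Section 3]{bhms}.

\begin{prop}\label{reduce}
Theorem \ref{bound} implies Theorem \ref{main}.
\end{prop}

\begin{proof}
Let $S\le\G_1\times\dots\times\G_n$ be of type $\FP_n(\Q)$, with $n\ge1$. Then $S$
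is finitely generated, so its projections to the $\G_i$ are limit groups, and we
may assume that $S$ is subdirect. A factor that meets $S$ trivially can be deleted
without changing the isomorphism type of $S$. After deleting such factors one at a
time, $S\cap\G_i$ is a non-trivial normal subgroup of each remaining $\G_i$.

Let $G$ be the product of the $k\le n$ remaining non-abelian factors and $A$ the
product of the remaining abelian ones. Tensoring a resolution with $\C$, we see
from Theorem \ref{bound} that the projection of $S$ to $G$ has finite index. (If
$k=0$ this is trivial.)

Choose a linear projection of $A\otimes\Q$ onto the span of $S\cap A$, and let
$A'$ be the image of $A$. It is free abelian of finite rank and contains $S\cap A$
with finite index. The induced map $S\to G\times A'$ is injective, since its
kernel lies in $S\cap A$. Its image has finite index, since it projects with
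finite index to $G$ and meets $A'$ with finite index. The image therefore
contains, with finite index, the product of its intersections with $A'$ and with
the $k$ factors of $G$. These intersections are limit groups, and $A'$ is trivial
if $k=n$.
\end{proof}

\section{The plan of the proof of Theorem \ref{bound}}

All that we require of an individual factor is contained in the following
statement, which is proved in Section \ref{s:one}.

\begin{prop}\label{one}
Let $\G$, $L$ and $\theta$ be as in Lemma \ref{theta}. There exist a Hilbert
$\G$-module $U$ and a $\C\G$-linear map $\delta:I\G\to U$ such that
\begin{enumerate}
\item $\delta(\theta)=0$;
\item $\delta(IL)$ is dense in $U$;
\item $\dim_\G U\ge1$.
\end{enumerate}
\end{prop}

In Section \ref{s:final} we take the tensor product of these modules over the $k$
factors. By (3) it has dimension at least $|G:p(S)|$ over $p(S)$. Using (1) and
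(2), we show that it is generated over $p(S)$ by the images of the $r$ generators
of $P_k$. Lemma \ref{gen} then gives the bound.

\section{A single factor}\label{s:one}

\begin{proof}[Proof of Proposition \ref{one}]
Let $x_1,\dots,x_d$ generate $\G$, and let $\partial:(\C\G)^d\to I\G$ be the
epimorphism of left modules with $\partial e_j=x_j-1$. Choose $\eta$ with
$\partial\eta=\theta$, and put
$$K=\ker\partial+\C\G\,\eta,\qquad U=K^\perp\subset(\ell^2\G)^d,\qquad
\delta(\partial f)=\pi_Uf.$$
Then $\delta$ is well defined and $\C\G$-linear, its image is dense in $U$, and (1)
holds.

\smallskip\noindent(2)
The closure $U_0$ of $\delta(IL)$ is a Hilbert $L$-module. For $g\in\G$, the element
$\theta_g=g\theta g^{-1}$ lies in $IL$ and satisfies
$\theta_g(g-1)=g\theta-\theta_g$. Hence
$$\theta_g\,\delta(g-1)=-\delta(\theta_g)\in U_0.$$
Now $\theta_g$ acts bijectively on both $U$ and $U_0$, because $\theta$ does so on
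$U$ and $g^{-1}U_0$. Thus $\delta(g-1)\in U_0$ for all $g$, and $U_0=U$.

\smallskip\noindent(3)
Since $\|\pi_Ue_j\|$ is the distance from $e_j$ to $K$, we must show that
$\sum_j\|e_j-f_j\|^2\ge1$ for all $f_1,\dots,f_d\in K$. Given the $f_j$, choose an
epimorphism $\phi$ from $\G$ to a free group $F$ of rank $m\ge2$ that is injective
on the finitely many group elements occurring in the $e_j-f_j$. Applying $\phi$ in
each coordinate, we have
$$\|e_j-f_j\|=\|e_j-\phi f_j\|\quad\text{and}\quad
\phi f_j\in K':=\ker\partial'+\C F\,\phi\eta,$$
where $\partial':(\C F)^d\to IF$ sends $e_j$ to $\phi(x_j)-1$.

Nielsen transformations carry $(\phi(x_1),\dots,\phi(x_d))$ to a basis of $F$
followed by $d-m$ trivial elements \cite[Section I.2]{LS}. So $F$ has a
presentation on the generators $\phi(x_j)$ with $d-m$ relators. The loops labelled
by these relators generate the module of $1$-cycles of the Cayley graph, which is
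$\ker\partial'$. Hence $K'$ is generated by $d-m+1\le d-1$ elements. By Lemma
\ref{gen} and (D1),
$$\sum_j\|e_j-\phi f_j\|^2\ \ge\ \dim_F(K')^\perp\ \ge\ 1.\qedhere$$
\end{proof}

\section{Completion of the proof}\label{s:final}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $L_i\le S$ be a non-trivial normal subgroup of $\G_i$, and let
$\theta_i,U_i,\delta_i$ be provided by Lemma \ref{theta} and Proposition \ref{one}.
Put $L=L_1\times\dots\times L_k$ and $T=p(S)$, and let
$U=U_1\otimes\dots\otimes U_k$ be the Hilbert tensor product. By (D3),
$\dim_GU\ge1$.

Let $C^i$ be the two-term complex $I\G_i\hookrightarrow\C\G_i$, in degrees $1$ and
$0$, and let $C=C^1\otimes_\C\dots\otimes_\C C^k$. By the K\"unneth formula, $C$ is a
resolution of $\C$ by $\C G$-modules, not necessarily projective. It vanishes
above degree $k$, and we have the $\C G$-linear map
$$\delta=\delta_1\otimes\dots\otimes\delta_k:\
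C_k=I\G_1\otimes\dots\otimes I\G_k\longrightarrow U.$$
Let $S$ act through $p$. The comparison theorem for resolutions
\cite[I.7.4]{brown} gives a $\C S$-chain map $\alpha:P\to C$ lifting the identity
of $\C$. Let $W\subset U$ be the closure of $\delta\alpha(P_k)$. It is the closed
span of the $T$-orbits of $r$ vectors. We claim that $W=U$. The theorem will
follow, because then (D2) and Lemma \ref{gen} give
$$|G:T|\le|G:T|\dim_GU=\dim_TW\le r.$$

For $y=(y_1,\dots,y_k)\in IL_1\times\dots\times IL_k$, let $w(y)$ be the image of
$\delta_1(y_1)\otimes\dots\otimes\delta_k(y_k)$ in the $\C L$-module $U/W$. By
Proposition \ref{one}(2), it is enough to prove that $w(y)=0$ for all $y$. We do
this by showing, by downward induction on $m=k,\dots,0$, that there are functions
$f_1,\dots,f_m$ with values in $U/W$ such that
\begin{equation}\tag{$*_m$}
w(y)=\sum_{i=1}^my_if_i(y)\ \text{ for all $y$, and $f_i$ does not depend on $y_i$.}
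\end{equation}

\smallskip\noindent\textbf{The case $m=k$.}
Take a free $\C L_i$-resolution $B^i$ of $\C$ in which $B^i_0=\C L_i$ and $B^i_1$
is free on symbols $[y_i]$, one for each $y_i\in IL_i$, with $\partial[y_i]=y_i$.
The inclusion in degree $0$ and the rule $[y_i]\mapsto y_i$ define a chain map
$B^i\to C^i$. The tensor product $B$ of the $B^i$ is a free $\C L$-resolution of
$\C$, and the tensor product of these maps is a chain map $\beta:B\to C$.

Since $L\le S$, there is also a $\C L$-chain map $\gamma:B\to P$ lifting the
identity of $\C$, and $\beta$ is chain homotopic to $\alpha\gamma$. As $C_{k+1}=0$,
in degree $k$ this says that $\beta=\alpha\gamma+h\partial$ for some $\C L$-linear
map $h:B_{k-1}\to C_k$. Evaluate at $[y_1]\otimes\dots\otimes[y_k]$, apply $\delta$,
and reduce modulo $W$. The term involving $\alpha$ disappears, and we obtain
$(*_k)$ with
$$f_i(y)=(-1)^{i-1}\,\delta h\big([y_1]\otimes\dots\otimes[y_{i-1}]\otimes1\otimes
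[y_{i+1}]\otimes\dots\otimes[y_k]\big)+W.$$

\smallskip\noindent\textbf{From $m$ to $m-1$.}
Let $y'$ be obtained from $y$ by replacing $y_m$ with $\theta_m$. Then $w(y')=0$ by
Proposition \ref{one}(1), and $f_m(y')=f_m(y)$. So $(*_m)$, applied to $y'$, reads
$$\theta_mf_m(y)=-\sum_{i<m}y_if_i(y').$$
Both $U$ and $W$ are Hilbert $L_m$-modules, so $\theta_m$ is invertible on $U/W$.
Moreover $\theta_m$ and $y_m$ commute with $y_i$ for $i<m$. Solving for $f_m(y)$
and substituting in $(*_m)$, we get
$$w(y)=\sum_{i<m}y_i\big(f_i(y)-y_m\theta_m^{-1}f_i(y')\big).$$
The $i$th bracket does not depend on $y_i$, so this is $(*_{m-1})$.

\smallskip
Finally, $(*_0)$ says that $w=0$.
\end{proof}

In view of Proposition \ref{reduce}, Theorem \ref{main} is now proved.

\section{Homology of subgroups of finite index}\label{s:last}

It remains to prove the supplementary Theorem \ref{homology}. For this we use the
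theorem of Kharlampovich--Myasnikov \cite{KM} and Sela \cite{sela} that
\emph{every limit group can be built from free abelian groups of finite rank by
finitely many amalgamated products and HNN extensions over trivial or infinite
cyclic subgroups}; see \cite[Sections 1 and 7]{guir}. (Surface groups, which are
often listed among the building blocks, can themselves be built in this way.) We
also use the rank--nullity formula for bounded equivariant maps of Hilbert
modules \cite[Theorem 1.12]{luck}.

Let $Q$ be a countable group. In this section Hilbert $Q$-modules are right
modules of finite dimension, and $\dim$ means $\dim_Q$. Suppose that a finitely
generated group $\G$ acts unitarily on the left of such a module $V$, commuting
with $Q$. Let $Z(\G;V)$ be the space of derivations, that is, of maps
$\delta:\G\to V$ with $\delta(gh)=\delta(g)+g\delta(h)$. Evaluation on generators
identifies it with a Hilbert $Q$-submodule of a power of $V$, whose dimension does
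not depend on the generators chosen.

\begin{lemma}\label{many}
If $\G$ is a non-abelian limit group, then $\dim Z(\G;V)\ge2\dim V$.
\end{lemma}

\begin{proof}
Assume $V\ne0$, and put $z(A)=\dim Z(A;V)/\dim V$ for finitely generated $A\le\G$.
If $A\ne1$, there is a non-zero homomorphism $\chi:A\to\Z$. Sending $v\in V$ to
the derivation $g\mapsto(g-1)v+\chi(g)\pi_{V^A}v$ is injective, because the two
terms are orthogonal. Hence $z(A)\ge1$.

We argue by induction on the number of steps needed to build $\G$. Write
$\G=A*_CB$ or $\G=A*_C$, with non-trivial vertex groups built in fewer steps. Let
$c\in\{0,1\}$ be the rank of $C$. A derivation on $\G$ consists of derivations on
the vertex groups, and a value on the stable letter if there is one, subject to
$c$ equations in $V$. Therefore
$$z(A*_CB)\ge z(A)+z(B)-c,\qquad z(A*_C)\ge z(A)+1-c.$$
This gives $z(\G)\ge2$ if $c=0$ or if a vertex group is non-abelian. In the
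remaining case, every free quotient of $\G$ in which $C$ survives is cyclic, since
maximal cyclic subgroups of free groups are malnormal. That is impossible for a
non-abelian limit group.
\end{proof}

Given $\phi:\G\to Q$, let $\G$ act on $\ell^2Q$ by left translation through
$\phi$. For a derivation $\delta$ with values in $\ell^2Q$ and $t\in\ker\phi$, we have
\begin{equation}\label{conj}
\delta(gtg^{-1})=g\delta(t).
\end{equation}

\begin{lemma}\label{dense}
Let $\G$ be a non-abelian limit group, let $\phi:\G\to Q$ be a homomorphism, and let
$L\le\ker\phi$ be a non-trivial normal subgroup of $\G$. Then $\G$ has a subgroup
$\Delta$ of finite index such that the vectors $\delta(t)$, with
$\delta\in Z(\Delta;\ell^2Q)$ and $t\in L\cap\Delta$, span a dense subspace of
$\ell^2Q$.
\end{lemma}

\begin{proof}
Take a free quotient of $\G$ in which some element of $L$ survives. By
M.~Hall's theorem \cite{hall}, the image of that element belongs to a basis of a
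subgroup of finite index. So, after passing to a subgroup of finite index in $\G$
and intersecting $L$ with it, we have a homomorphism $\chi:\G\to\Z$ with
$\chi(L)=\Z$. Suppose that $\G$ has $d$ generators, fix $m>d$, and put
$\Delta=\chi^{-1}(m\Z)$. Note that $\Delta/(L\cap\Delta)\cong\G/L$.

Let $V$ be the orthogonal complement of the span in question. It is invariant
under $Q$ on the right and, by \eqref{conj}, under $\Delta$ on the left. Every
derivation $\Delta\to V$ vanishes on $L\cap\Delta$, so is determined by its values
on $d$ elements. Thus $\dim Z(\Delta;V)\le d\dim V$.

The $\G$-module $V'$ coinduced from $V$ has dimension $m\dim V$. By Shapiro's lemma,
the kernel of the natural map $Z(\G;V')\to Z(\Delta;V)$ consists of inner
derivations, so has dimension at most $\dim V'$. Lemma \ref{many} now gives
$\dim Z(\Delta;V)\ge m\dim V$. Since $m>d$, we conclude that $V=0$.
\end{proof}

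\begin{proof}[Proof of Theorem \ref{homology}]
Choose a minimal set of factors, say $\G_1,\dots,\G_k$, such that the projection $T$
of $S$ to their product has infinite index. Then $k\ge2$. Put $L_i=S\cap\G_i$. We
first construct homomorphisms $\phi_i:\G_i\to Q$ that kill $L_i$, with
$\phi_k(\G_k)$ infinite, and a $T$-invariant multilinear map
$\mu:(\ell^2Q)^k\to M$ to a vector space with trivial action. Here $T$ acts on the
$i$th argument through $\phi_i$.

\smallskip\noindent\textbf{Case 1: $k=2$.}
By Goursat's lemma, $T$ is the fibre product of epimorphisms $\phi_1,\phi_2$ to an
infinite group $Q$. Take $M=\ell^\infty Q$ and $\mu(u,v)(q)=\sum_{x\in Q}u(x)v(xq)$.

\smallskip\noindent\textbf{Case 2: $k\ge3$.}
We use the commutator argument of \cite{BM} and \cite[Lemma 6.1]{bhms}. By
minimality, $N_i=\G_i\cap\bigcap_{j\le k,\,j\ne i}T\G_j$ has finite index in $\G_i$.
Given $x,x'\in N_i$ and distinct $j,j'\ne i$, there are $y\in\G_j$ and $y'\in\G_{j'}$
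with $xy,x'y'\in T$, and so $[x,x']=[xy,x'y']\in T$. Replace each $\G_i$ ($i\le k$)
by $N_i$, and $S,T,L_i$ by the corresponding subgroups of finite index. Now $T$
contains the commutator subgroup of $\G_1\times\dots\times\G_k$ and has infinite
index, so it is killed by a non-zero homomorphism $\phi_1+\dots+\phi_k$ to $Q=\Z$.
We may assume that $\phi_k\ne0$. Identify $\ell^2\Z$ with $L^2(S^1)$ by the Fourier
transform, and let $\mu$ be the pointwise product, with values in the space $M$ of
measurable functions modulo null functions.

\smallskip
In both cases, apply Lemma \ref{dense} to obtain $\Delta_i\le\G_i$, and let $S_0$
consist of the elements of $S$ whose $i$th coordinate lies in $\Delta_i$ for all
$i\le k$. Given $\delta_i\in Z(\Delta_i;\ell^2Q)$, pull these cocycles back to $S_0$,
form their cup product and apply $\mu$. The resulting class in $H^k(S_0;M)$ defines a
linear map $H_k(S_0;\C)\to M$. For $t_i\in L_i\cap\Delta_i$, it sends the cycle
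$\sum_\sigma{\rm sgn}(\sigma)[t_{\sigma(1)}|\cdots|t_{\sigma(k)}]$ to
$\pm\mu(\delta_1(t_1),\dots,\delta_k(t_k))$, since only $\sigma=1$ contributes.

Put $\varepsilon=1/(4k)$. For each $i$, Lemma \ref{dense} provides a finite linear
combination $v_i$ of vectors $\delta(t)$, with $\delta\in Z(\Delta_i;\ell^2Q)$ and
$t\in L_i\cap\Delta_i$, that lies within $\varepsilon$ of the basis vector $1\in Q$.
By \eqref{conj}, the elements
$$b_q=\mu(v_1,\dots,v_{k-1},qv_k),\qquad q\in\phi_k(\Delta_k),$$
all lie in the sum of finitely many linear images of $H_k(S_0;\C)$. It therefore
suffices to show that they span an infinite-dimensional space. Note that
$\phi_k(\Delta_k)$ is infinite.

In Case 1, $b_q$ is within $3\varepsilon=3/8$ of the indicator function of $q$ in
the supremum norm. The $b_q$ thus form an infinite bounded set with mutual
distances at least $1/4$, and no finite-dimensional normed space contains such a
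set. In Case 2, $b_q=z^qv_1\cdots v_k$. Each $v_i$ vanishes on a set of normalised
measure at most $\varepsilon^2$, so the product is non-zero on a set of positive
measure. A non-zero Laurent polynomial has only finitely many zeros, so the $b_q$
are linearly independent.
\end{proof}

The remaining principal result of \cite{bhms}, its Theorem B, is deduced in Section
9 of that paper from Theorem \ref{homology} and the fact that a non-trivial finitely
generated normal subgroup of a non-abelian limit group has finite index
\cite{bh1}. That fact is contained in the case $k=1$ of Theorem \ref{bound} above.

\end{document}
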